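\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}
\title[A primal proof of stability]{A primal proof of the stability of the indirect utility process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mostovyi's theorem that the indirect utility process of a given strategy is continuous and differentiable under joint perturbations of drift and volatility. The hypotheses are unchanged. A first-order condition and a comparison with power functions take the place of conditional convex duality, and they also show that the remainder is quadratic.
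\end{abstract}
\maketitle

\section{Introduction}

The indirect utility of a strategy at time $t$ is the best conditional expected utility still available to an investor who has followed that strategy until $t$. Since drift and volatility are never known exactly, one would like this quantity to depend regularly on them. Mostovyi \cite[Theorem 4.10]{Mos21} proved that it is continuous and differentiable in a perturbation parameter, and computed the derivative. We reprove this result, with an error bound, as Theorem \ref{thm} below.

The proof in \cite{Mos21}, the only one we know of, first builds a duality theory for value functions whose values are random variables. That theory rests on Fatou limits of supermartingales, a minimax theorem without compactness \cite{BaKa}, the description of maximal claims in \cite{DS97}, and the static duality of \cite{Mos15}. Its hypotheses are then checked in the perturbed markets, and a primal and a dual bound are differentiated. The earlier conditional stability results of \cite{BaKr} also go through a minimax theorem.

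We use none of these tools. The growth assumption of the theorem places the increments of the utility between two power functions. A perturbation multiplies all attainable payoffs by a single random factor, and the inequality of arithmetic and geometric means separates this factor from the payoff. The first-order condition in the unperturbed market then yields explicit upper and lower bounds (Lemma \ref{lemSandwich}), which agree to first order.

The existence of the unperturbed optimizer is also proved directly. The same power bounds make the utilities of a maximizing sequence Cauchy in $\mathbb L^1$, and the parallelogram law produces a strategy that attains the limit. Thus we need no Koml\'os-type lemma, bipolar theorem, optional decomposition, or closedness theorem for attainable claims. Basic measure theory and It\^o calculus suffice. We do not reprove the conjugacy relations of \cite[Section 3]{Mos21}, which hold in greater generality and are of independent interest.

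Several ingredients are borrowed. The change of num\'eraire in Lemma \ref{lemNum} comes from \cite{MS19} and \cite{Mos21}. Power bounds on marginal utility, and the measure weighted by optimal wealth times marginal utility, are used in \cite{KSi} and \cite{MS19}. Obtaining a first-order condition from difference quotients is classical, as is the use of midpoints to make an optimizing sequence converge; for the latter see \cite{KS99}. That approximations of a maximal wealth converge as semimartingales is an idea of \cite{DS94} and \cite{Kar13}. Our version of it uses the excess growth formula of \cite{FS82}. For the static problem, expansions with quadratic error terms were obtained by duality in \cite{LMZ} for power utility, and in \cite{MS19} for twice differentiable utilities.

Section \ref{secModel} fixes the setting. Section \ref{secPrimal} constructs the optimizer, and Section \ref{secStab} introduces the perturbations and proves the theorem.

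\section{Model}\label{secModel}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ under the usual conditions, with trivial $\mathcal F_0$. Relations between random variables hold almost surely. We write $\E_t[\zeta]:=\E[\zeta^+|\mathcal F_t]-\E[\zeta^-|\mathcal F_t]$ whenever one of the two terms is a.s.\ finite, and $\mathcal E$ for the stochastic exponential.

Let $M$ be a real continuous local martingale. For a predictable $H$, define the random variable $\|H\|:=(H^2\cdot\langle M\rangle_T)^{1/2}$. The market consists of a constant bank account and a stock with return
\[
R^0=M+\lambda\cdot\langle M\rangle,\qquad \lambda\text{ predictable},\quad\|\lambda\|<\infty .
\]
Since $|H\lambda|\cdot\langle M\rangle_T\le\|H\|\,\|\lambda\|$, a predictable $H$ is $R^0$-integrable exactly when $\|H\|<\infty$. The same bound and the continuity of the It\^o integral \cite[Proposition 3.2.26]{KaSh} give
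\begin{equation}\label{ito}
\|H^n\|\to0\ \text{in probability}\quad\Longrightarrow\quad H^n\cdot R^0_T\to0\ \text{in probability}.
\end{equation}

\subsection{Utility and the maximization problem}
Only the utility at time $T$ enters the problem, so we write $U(x)$ for $U(T,\omega,x)$. Its conjugate is $V(y):=\sup_{x>0}(U(x)-xy)$.

\begin{Assumption}\label{asU}
For each $\omega$, the function $U$ is strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$, and $U(0):=U(0+)\in[-\infty,\infty)$. Each $U(x)$ is $\mathcal F_T$-measurable. There are constants $\gamma_1,\gamma_2>0$ such that
\[
U'(zx)\le z^{-\gamma_1}U'(x),\qquad -V'(zx)\le -z^{-\gamma_2}V'(x),\qquad x>0,\ z\in(0,1].
\]
\end{Assumption}

Let $\mathcal X^0(x)$ be the set of nonnegative processes $x+H\cdot R^0$. Fix an initial wealth $\bar x>0$ (see Remark \ref{remZero} for $\bar x=0$) and a predictable, locally bounded proportion $\pi$. Put $X^{\pi,0}:=\bar x\mathcal E(\pi\cdot R^0)$. For $t\in[0,T]$, the payoffs attainable after following $\pi$ until $t$, and the indirect utility of $\pi$, are
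\begin{equation}\label{defJ}
\mathcal K^0_t:=\{X_T:\ X\in\mathcal X^0(\bar x),\ X=X^{\pi,0}\text{ on }[0,t]\},\qquad
J^0_t:=\esssup_{g\in\mathcal K^0_t}\E_t[U(g)].
\end{equation}
The set $\mathcal K^0_t$ is convex and contains $g_0:=X^{\pi,0}_T>0$. If $g,g'\in\mathcal K^0_t$ and $A\in\mathcal F_t$, then $g1_A+g'1_{A^c}\in\mathcal K^0_t$, by pasting the integrands on $(t,T]$.

\subsection{Technical assumptions}
Let $u(x):=\sup_{X\in\mathcal X^0(x)}\E[U(X_T)]$, where an expectation is $-\infty$ if the negative part is not integrable.

\begin{Assumption}\label{asNA}
The family $\{X_T:X\in\mathcal X^0(1)\}$ is bounded in probability.
\end{Assumption}

\begin{Assumption}\label{asFin}
We have $\E[U^-(g_0)]<\infty$. For all $z>0$, we have $u(z)>-\infty$ and $\sup_{x>0}(u(x)-xz)<\infty$.
\end{Assumption}

Assumptions \ref{asU}--\ref{asFin} are in force from now on. Together with Assumption \ref{asPert} below, they are the hypotheses of \cite[Theorem 4.10]{Mos21}. Of the conditions on $u$, we use only the consequence $u(3\bar x)<\infty$.

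\section{Primal characterization}\label{secPrimal}

\subsection{Comparison with power functions}
Set
\[
a:=\max(\gamma_1,\gamma_2),\qquad p:=\frac a{1+a},\qquad \phi_b(y):=\frac{y^b-1}{b},\qquad W(x):=xU'(x),
\]
with the convention $W(0):=0$.

\begin{Lemma}\label{lemPower}
We have $U'(0+)=\infty$ and
\begin{equation}\label{power}
W(x)\,\phi_{-a}(y)\le U(xy)-U(x)\le W(x)\,\phi_p(y),\qquad x,y>0.
\end{equation}
The upper bound also holds for $y=0$. Further, let $x,y\ge0$ have finite utility, and put $m:=(x+y)/2$ and $D:=2U(m)-U(x)-U(y)\ge0$. Then
\begin{equation}\label{mid}
|U(x)-U(y)|\le D+2\sqrt{(1+a)\,W(m)\,D}.
\end{equation}
\end{Lemma}

\begin{proof}
Assumption \ref{asU} says that $x^{\gamma_1}U'(x)$ and $-y^{\gamma_2}V'(y)$ are nondecreasing. Since $-V'$ is the inverse of the decreasing function $U'$, the substitution $y=U'(x)$ shows that $x^{1/\gamma_2}U'(x)$ is nonincreasing. In particular, $U'(0+)=\infty$. As $1+a\ge\gamma_1$ and $1-p\le1/\gamma_2$, we obtain
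\[
r^{-a}W(x)\le W(xr)\le r^pW(x),\qquad r\ge1,
\]
and the reverse inequalities for $0<r\le1$. Integrating against $dr/r$ from $1$ to $y$ gives \eqref{power}. The case $y=0$ follows by taking a limit.

For \eqref{mid}, we may assume $m>0$, $x=m(1+\delta)$ and $y=m(1-\delta)$ with $\delta\in[0,1]$. The function $f(\delta):=\phi_p(1+\delta)+\phi_p(1-\delta)$ satisfies $f(0)=f'(0)=0$, and $f''\le-2(1-p)$ by convexity of $r^{p-2}$. Hence \eqref{power} gives
\[
D\ge-W(m)f(\delta)\ge W(m)\,\delta^2/(1+a).
\]
By concavity, $U(x)-U(y)=D+2(U(x)-U(m))\le D+2W(m)\delta$, and \eqref{mid} follows.
\end{proof}

\subsection{Existence and the first-order condition}

\begin{Lemma}\label{lemOpt}
For each $t\in[0,T]$, there is a unique $\hat g\in\mathcal K^0_t$ with $J^0_t=\E_t[U(\hat g)]$. It is strictly positive, both $U(\hat g)$ and $\hat W:=\hat gU'(\hat g)$ are integrable, and
\begin{equation}\label{foc}
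\E_t[U'(\hat g)\,g]\le\E_t[\hat W],\qquad g\in\mathcal K^0_t.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the closure of $\mathcal K^0_t$ under convergence in probability. It is convex, and it is bounded in probability by Assumption \ref{asNA}.

\emph{Step 1. A maximizer of $\E[U(\cdot)]$ over $\mathcal C$.}
If $g\in\mathcal K^0_t$, then $2g+g_0$ is attainable from the wealth $3\bar x$, so
\[
\E[U^+(2g)]\le\E[U^+(2g+g_0)]\le u(3\bar x)+\E[U^-(g_0)]=:c_0<\infty.
\]
By Fatou's lemma, $\E[U^+(2g)]\le c_0$ for all $g\in\mathcal C$. Therefore $u^*:=\sup_{g\in\mathcal C}\E[U(g)]$ is finite, and \eqref{power} with $y=2$ gives
\begin{equation}\label{Wbound}
\phi_{-a}(2)\,\E[W(g)]\le c_0-\E[U(g)]\qquad\text{for }g\in\mathcal C\text{ with }U(g)\in\mathbb L^1.
\end{equation}
Note that $\phi_{-a}(2)>0$.

Choose $g_n\in\mathcal C$ with $\E[U(g_n)]\ge u^*-1/n$, and apply \eqref{mid} to $x=g_n$ and $y=g_k$. The midpoint $m$ lies in $\mathcal C$, so $\E[D]\le1/n+1/k$. Also $\E[U(m)]\ge u^*-1$, so \eqref{Wbound} bounds $\E[W(m)]$ uniformly in $n$ and $k$. By the Cauchy--Schwarz inequality, $U(g_n)$ is a Cauchy sequence in $\mathbb L^1$.

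Pass to a subsequence along which it also converges a.s. As $U$ is strictly increasing, $g_n$ converges a.s.\ to some $\hat g$ with values in $[0,\infty]$. Boundedness in probability gives $\hat g<\infty$. Thus $\hat g\in\mathcal C$, $U(g_n)\to U(\hat g)$ in $\mathbb L^1$, and $\E[U(\hat g)]=u^*$. By \eqref{Wbound}, $\hat W=W(\hat g)$ is integrable.

\emph{Step 2. The first-order condition.}
For $g\in\mathcal C$ and $\delta\in(0,\frac12]$, let
\[
q_\delta:=\frac{U(\hat g+\delta(g-\hat g))-U(\hat g)}{\delta}.
\]
Then $\E[q_\delta]\le0$. By concavity $q_\delta$ increases as $\delta\downarrow0$, and by \eqref{power},
\[
q_{1/2}\ge2\big(U(\hat g/2)-U(\hat g)\big)\ge2\phi_{-a}(1/2)\,\hat W\in\mathbb L^1.
\]
Monotone convergence gives $\E[\lim_{\delta\downarrow0}q_\delta]\le0$. For $g=g_0$ the limit is $+\infty$ on $\{\hat g=0\}$, so $\hat g>0$. For every $g$, the limit is therefore $U'(\hat g)(g-\hat g)$, and
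\begin{equation}\label{foc0}
\E[U'(\hat g)\,g]\le\E[\hat W],\qquad g\in\mathcal C.
\end{equation}

\emph{Step 3. The payoff $\hat g$ belongs to $\mathcal K^0_t$.}
Take wealth processes $X^n$ as in \eqref{defJ} with $X^n_T\to\hat g$ a.s. Replacing $X^n$ by $(1-\frac1n)X^n+\frac1nX^{\pi,0}$, we may assume that they are strictly positive. Then $X^n=\bar x\mathcal E(\pi^n\cdot R^0)$ with $\pi^n=\pi$ on $[0,t]$, so
\begin{equation}\label{expo}
X^n_T=\bar x\exp\big(\pi^n\cdot R^0_T-\tfrac12\|\pi^n\|^2\big).
\end{equation}
By the parallelogram law, the proportion $(\pi^n+\pi^k)/2$ generates the payoff
\[
\sqrt{X^n_TX^k_T}\,\exp\big(\tfrac18\|\pi^n-\pi^k\|^2\big)\in\mathcal K^0_t.
\]
Insert it into \eqref{foc0} and use $e^x\ge1+x$. With $\zeta_{nk}:=U'(\hat g)\sqrt{X^n_TX^k_T}$, we get
\[
0\le\tfrac18\,\E\big[\zeta_{nk}\|\pi^n-\pi^k\|^2\big]\le\E[\hat W]-\E[\zeta_{nk}].
\]
As $n,k\to\infty$, we have $\zeta_{nk}\to\hat W>0$ a.s., so the right-hand side tends to $0$ by Fatou's lemma. Hence $\|\pi^n-\pi^k\|\to0$ in probability.

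Pass to a subsequence with $\sum_n\|\pi^{n+1}-\pi^n\|<\infty$ a.s. Let $\hat\pi:=\lim_n\pi^n$ where a finite limit exists, and $\hat\pi:=0$ elsewhere. This process is predictable and equals $\pi$ on $[0,t]$. The Riesz--Fischer argument in $L^2(d\langle M\rangle(\omega))$ gives $\|\pi^n-\hat\pi\|\to0$ a.s. By \eqref{ito} and \eqref{expo}, $\hat g$ is the terminal value of $\hat X:=\bar x\mathcal E(\hat\pi\cdot R^0)$.

\emph{Step 4. Conditioning.}
For $g\in\mathcal K^0_t$ and $A\in\mathcal F_t$, apply \eqref{foc0} to $g1_A+\hat g1_{A^c}$. This gives \eqref{foc}. Finally, $U(g)\le U(\hat g)+U'(\hat g)g-\hat W$, with strict inequality on $\{g\ne\hat g\}$. So \eqref{foc} implies $\E_t[U(g)]\le\E_t[U(\hat g)]$, with a.s.\ equality only if $g=\hat g$.
\end{proof}

\subsection{The marginal value and the measure $\mathbb R^t$}
With $\hat g$ as in Lemma \ref{lemOpt}, define
\[
\hat\rho:=\frac{\hat g}{X^{\pi,0}_t},\qquad
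\hat\eta_t:=\frac{\E_t[\hat W]}{X^{\pi,0}_t},\qquad
\hat z_T:=\frac{U'(\hat g)}{\hat\eta_t},\qquad
\frac{d\mathbb R^t}{d\mathbb P}:=\hat\rho\hat z_T=\frac{\hat W}{\E_t[\hat W]}.
\]
These are the objects that carry the same names in \cite{Mos21}. There, $X^{\pi,0}_t\hat\rho$ is the optimizer, $\hat\eta_t$ is $\mathcal F_t$-measurable, and
\[
U'(X^{\pi,0}_t\hat\rho)=\hat\eta_t\hat z_T,\qquad\E_t[\hat\rho\hat z_T]=1.
\]
Multiplying the first relation by $\hat g$ and taking $\E_t$ shows that our pair $(\hat\eta_t,\hat z_T)$ is the only solution. By Bayes' rule,
\begin{equation}\label{bayes}
\E_t[\hat W\zeta]=X^{\pi,0}_t\hat\eta_t\,\E^{\mathbb R^t}_t[\zeta]
\end{equation}
whenever either side is defined.

\begin{Remark}
Although we shall not need it, dual optimality of this pair also follows from \eqref{foc0}. Put $\hat z_s:=\E_s[\hat W]/(\hat\eta_t\hat X_s)$ for $s\in[t,T]$, so that $\hat z_t=1$. Let $X\in\mathcal X^0(1)$ be strictly positive, $t\le r\le s\le T$ and $A\in\mathcal F_r$. Switching from $\hat X$ to $X$ on $A\times(r,s]$ yields the payoff $\hat g\big(1_{A^c}+1_AX_s\hat X_r/(X_r\hat X_s)\big)$. Applied to these payoffs, \eqref{foc0} gives $\E_r[\hat z_sX_s]\le\hat z_rX_r$. This extends to all $X\in\mathcal X^0(1)$ by considering $(1-\delta)X+\delta$, so $\hat z$ is a supermartingale deflator on $[t,T]$. Since $V(U'(x))=U(x)-W(x)$, we have $J^0_t=\E_t[V(\hat\eta_t\hat z_T)]+X^{\pi,0}_t\hat\eta_t$, which is equality in weak duality.
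\end{Remark}

\section{Stability analysis}\label{secStab}

Let $\psi$ and $\theta$ be predictable, with $\psi$ uniformly bounded and $\|\theta\|<\infty$. The perturbed returns are
\[
R^\eps:=(1+\eps\psi)\cdot\big(M+\lambda(1+\eps\theta)\cdot\langle M\rangle\big),\qquad\eps\in\mathbb R.
\]
Define $\mathcal X^\eps(x)$, $X^{\pi,\eps}$, $\mathcal K^\eps_t$ and $J^\eps_t$ as in Section \ref{secModel}, with $R^\eps$ in place of $R^0$ and with the same $\bar x$ and $\pi$.

\begin{Assumption}\label{asPert}
The integral $\bar R:=(\lambda\theta)\cdot R^0$ is defined, and for some constant $\bar c>0$,
\[
\exp\big(\bar c(|\bar R_T|+\langle\bar R\rangle_T)\big)\in\mathbb L^1(\mathbb R^t),\qquad t\in[0,T].
\]
\end{Assumption}

\subsection{Change of num\'eraire}
Set
\[
M^R:=R^0-\pi\cdot\langle R^0\rangle,\qquad\kappa:=\psi\pi-\lambda\theta,\qquad N:=\kappa\cdot M^R,\qquad L^\eps:=\mathcal E(-\eps\bar R).
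\]

\begin{Lemma}\label{lemNum}
If $|\eps|\sup|\psi|\le\frac12$, then $L^\eps\mathcal X^\eps(x)=\mathcal X^0(x)$ for $x\ge0$. Moreover, $\mathcal K^\eps_t=G^\eps\mathcal K^0_t$, where
\[
G^\eps:=\frac{\mathcal E(\eps N)_t}{L^\eps_T}
=\exp\Big(\eps(N_t+\bar R_T)+\tfrac12\eps^2\big(\langle\bar R\rangle_T-\langle N\rangle_t\big)\Big).
\]
\end{Lemma}

\begin{proof}
Write $L:=L^\eps$ and $S:=R^0+\eps\lambda\theta\cdot\langle M\rangle$. As $R^\eps=(1+\eps\psi)\cdot S$ and $\frac12\le1+\eps\psi\le\frac32$, the processes $R^\eps$ and $S$ generate the same stochastic integrals. We have $1/L=\mathcal E(\eps\lambda\theta\cdot S)$, and integration by parts gives
\begin{align*}
dX=H\,dS\quad&\Longrightarrow\quad d(LX)=L(H-\eps\lambda\theta X)\,dR^0,\\
dY=H\,dR^0\quad&\Longrightarrow\quad d(Y/L)=L^{-1}(H+\eps\lambda\theta Y)\,dS.
\end{align*}
This proves the first claim. For $X=X^{\pi,\eps}$ we have $H=\pi(1+\eps\psi)X$, whence
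\[
LX^{\pi,\eps}=\bar x\mathcal E\big((\pi+\eps\kappa)\cdot R^0\big)=X^{\pi,0}\mathcal E(\eps N).
\]
Thus $L_T\mathcal K^\eps_t$ consists of the terminal values of the nonnegative processes on $[t,T]$ of the form $X^{\pi,0}_t\mathcal E(\eps N)_t+\int_t^\cdot H\,dR^0$. The strictly positive, $\mathcal F_t$-measurable factor $\mathcal E(\eps N)_t$ can be moved in and out of this integral. Hence $L_T\mathcal K^\eps_t=\mathcal E(\eps N)_t\,\mathcal K^0_t$.
\end{proof}

\subsection{A two-sided bound and the derivative}

\begin{Lemma}\label{lemSandwich}
Let $G>0$ be a random variable with $\E_t[\hat W(G^a+G^{-a})]<\infty$. Then
\[
\E_t\big[\hat W\phi_{-a}(G)\big]\ \le\ \esssup_{g\in\mathcal K^0_t}\E_t[U(Gg)]-J^0_t\ \le\ \E_t\big[\hat W\phi_a(G)\big].
\]
\end{Lemma}

\begin{proof}
Since $a(1-p)=p$, the inequality of arithmetic and geometric means gives $(yG)^p\le py+(1-p)G^a$ for $y\ge0$. Equivalently, $\phi_p(yG)\le y-1+\phi_a(G)$. Taking $y=g/\hat g$ and using \eqref{power}, we find
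\[
U(Gg)-U(\hat g)\le\big(U'(\hat g)g-\hat W\big)+\hat W\phi_a(G),\qquad g\in\mathcal K^0_t.
\]
So $\E_t[U(Gg)]$ is defined, and \eqref{foc} gives the upper bound. For the lower bound, choose $g=\hat g$ and use $U(G\hat g)-U(\hat g)\ge\hat W\phi_{-a}(G)$ from \eqref{power}.
\end{proof}

\begin{Theorem}\label{thm}
Let Assumptions \ref{asU}, \ref{asNA}, \ref{asFin} and \ref{asPert} hold, let $t\in[0,T]$, and put
\[
\Delta_t:=X^{\pi,0}_t\hat\eta_t\Big((\psi\pi-\lambda\theta)\cdot M^R_t+\E^{\mathbb R^t}_t\big[(\lambda\theta)\cdot R^0_T\big]\Big).
\]
Then, in probability,
\begin{equation}\label{limits}
\lim_{\eps\to0}J^\eps_t=J^0_t\qquad\text{and}\qquad\lim_{\eps\to0}\frac{J^\eps_t-J^0_t}{\eps}=\Delta_t.
\end{equation}
More precisely, there are a constant $\eps_0>0$ and a finite $\mathcal F_t$-measurable random variable $C_t$ such that, for each $|\eps|\le\eps_0$,
\begin{equation}\label{rate}
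|J^\eps_t-J^0_t-\eps\Delta_t|\le C_t\,\eps^2.
\end{equation}
\end{Theorem}

\begin{Remark}\label{remZero}
The limits \eqref{limits} are the conclusion of \cite[Theorem 4.10]{Mos21}. The setting there also admits $\bar x=0$, which is a degenerate case. If $X\in\mathcal X^0(0)$, then $1+nX\in\mathcal X^0(1)$ for all $n$, so $X_T=0$ by Assumption \ref{asNA}. By the first claim of Lemma \ref{lemNum}, the same holds in $\mathcal X^\eps(0)$ for small $\eps$. Thus $J^\eps_t=\E_t[U(0)]$ does not depend on $\eps$, in agreement with the factor $X^{\pi,0}_t=0$ in $\Delta_t$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\Gamma:=|N_t|+\langle N\rangle_t+|\bar R_T|+\langle\bar R\rangle_T$. Its first two terms are finite and $\mathcal F_t$-measurable, so Assumption \ref{asPert} and \eqref{bayes} give
\[
\E_t[\hat We^{\bar c\Gamma}]<\infty\qquad\text{and}\qquad\E_t[\hat W(N_t+\bar R_T)]=\Delta_t.
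\]
Choose $\eps_0\in(0,1]$ with $\eps_0\sup|\psi|\le\frac12$ and $a\eps_0\le\bar c/2$, and let $|\eps|\le\eps_0$. Then $|\log G^\eps|\le|\eps|\Gamma$, so $(G^\eps)^{\pm a}\le e^{\bar c\Gamma/2}$. Lemmas \ref{lemNum} and \ref{lemSandwich} therefore yield
\begin{equation}\label{squeeze}
\E_t\big[\hat W\phi_{-a}(G^\eps)\big]\le J^\eps_t-J^0_t\le\E_t\big[\hat W\phi_a(G^\eps)\big].
\end{equation}
By Taylor's formula, $|\phi_{\pm a}(e^h)-h|\le\frac a2h^2e^{a|h|}$ for real $h$. With $h=\log G^\eps$, this gives
\[
\big|\phi_{\pm a}(G^\eps)-\eps(N_t+\bar R_T)\big|
\le\eps^2\Big(\Gamma+\frac a2\,\Gamma^2e^{\bar c\Gamma/2}\Big)\le c_1\eps^2e^{\bar c\Gamma},
\]
where $c_1$ depends only on $a$ and $\bar c$. Hence both ends of \eqref{squeeze} lie within $C_t\eps^2$ of $\eps\Delta_t$, where $C_t:=c_1\E_t[\hat We^{\bar c\Gamma}]$. This proves \eqref{rate}, and with it \eqref{limits}.
\end{proof}

\begin{thebibliography}{LM\v{Z}18}

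\bibitem[BK17]{BaKa} P.~Bank and H.~Kauppila, Convex duality for stochastic singular control problems, \emph{Ann. Appl. Probab.} 27 (2017), 485--516.

\bibitem[BK10]{BaKr} E.~Bayraktar and R.~Kravitz, On the stability of utility maximization problems, arXiv:1010.4322 (2010).

\bibitem[DS94]{DS94} F.~Delbaen and W.~Schachermayer, A general version of the fundamental theorem of asset pricing, \emph{Math. Ann.} 300 (1994), 463--520.

\bibitem[DS97]{DS97} F.~Delbaen and W.~Schachermayer, The Banach space of workable contingent claims in arbitrage theory, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 113--144.

\bibitem[FS82]{FS82} R.~Fernholz and B.~Shay, Stochastic portfolio theory and stock market equilibrium, \emph{J. Finance} 37 (1982), 615--624.

\bibitem[KS91]{KaSh} I.~Karatzas and S.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem[Kar13]{Kar13} C.~Kardaras, On the closure in the Emery topology of semimartingale wealth-process sets, \emph{Ann. Appl. Probab.} 23 (2013), 1355--1376.

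\bibitem[KS99]{KS99} D.~Kramkov and W.~Schachermayer, The asymptotic elasticity of utility functions and optimal investment in incomplete markets, \emph{Ann. Appl. Probab.} 9 (1999), 904--950.

\bibitem[KS06]{KSi} D.~Kramkov and M.~S\^irbu, On the two-times differentiability of the value functions in the problem of optimal investment in incomplete markets, \emph{Ann. Appl. Probab.} 16 (2006), 1352--1384.

\bibitem[LM\v{Z}18]{LMZ} K.~Larsen, O.~Mostovyi and G.~\v{Z}itkovi\'c, An expansion in the model space in the context of utility maximization, \emph{Finance Stoch.} 22 (2018), 297--326.

\bibitem[Mos15]{Mos15} O.~Mostovyi, Necessary and sufficient conditions in the problem of optimal investment with intermediate consumption, \emph{Finance Stoch.} 19 (2015), 135--159.

\bibitem[Mos21]{Mos21} O.~Mostovyi, Stability of the indirect utility process, \emph{SIAM J. Financial Math.} 12 (2021), 641--671. Statement numbers refer to arXiv:2002.09445.

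\bibitem[MS19]{MS19} O.~Mostovyi and M.~S\^irbu, Sensitivity analysis of the utility maximisation problem with respect to model perturbations, \emph{Finance Stoch.} 23 (2019), 595--640.

\end{thebibliography}
\end{document}
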